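\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
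\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[An effective open image theorem]
{An effective open image theorem for families with a maximally
degenerate fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We prove an effective bound for the heights of the points of a curve at
which the Galois image of an $\ell$-adic local system is not open in the
generic image. If the local system degenerates maximally at a cusp and has
large monodromy, then every such point of degree $d$ has height at most
$C^d$, with $C$ effective (Theorem \ref{main}). The theorem applies, for all
large $\ell$, to the Dwork families of even rank at least $4$, including the
mirror quintic (Corollary \ref{dwork}). It applies for every $\ell$ to
abelian schemes with a purely multiplicative fiber whose monodromy group is
almost simple and not of type $A_1$ (Corollary \ref{abelian}).

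Cadoret and Tamagawa (\cite{CT1}, \cite{CT2}) proved that there are only
finitely many such exceptional points of each degree, whenever the geometric
monodromy has perfect Lie algebra. Their proof rests on theorems of Faltings.
It gives no bound for the heights, even of rational points, and so leaves
open the problem of determining the exceptional set. For degenerating
families, the $G$-function method gives height bounds, polynomial in the
degree, for fibers with extra endomorphisms or with suitable extra cycles
(Andr\'e \cite{Andre}, Daw and Orr \cite{DO}, Papas \cite{Papas}, Urbanik
\cite{Urbanik}). That method needs a de Rham class defined over a number
field, and a drop in the Galois image is not known in general to produce one.
We use only the Galois representation. In particular we assume neither the
Tate conjecture nor the semisimplicity of the representation at the point.

The proof is a form of Runge's method (see \cite{Bombieri}, \cite{Levin}),
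applied in the tower of level covers, as Bilu and Parent \cite{BP} applied it
to modular curves. In \S\ref{cuspsect} we show that a point of large height
is close to any given cusp of a level cover at some place. We do this with
the Hodge index theorem and Green functions supported on discs, in the manner
of Bost \cite{Bost}. Closeness at a good finite place puts a conjugate of the
local monodromy into the Galois image, as in Serre's argument with the Tate
curve \cite{Serre} and Beckmann's theorem \cite{Beckmann}. Each remaining
place accounts for one double coset (\S\ref{cosetsect}). In
\S\ref{orbitsect} we show that, for a subgroup which is not open, these
possibilities leave some cusp unaccounted for.

In \S\ref{boundsect} we deduce the height bounds. We also obtain, without
assuming maximal degeneration, a polynomial bound when the image drops far
enough (Theorem \ref{poly}) and an absolute bound when there are many cusps
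(Theorem \ref{many}). We do not make the whole of the theorem of Cadoret and
Tamagawa effective. Our method says nothing about proper curves, or about
their bound for the index at points which are not exceptional (see Remark
\ref{limits}).

\section{Notation, definitions, and lemmas}

Let $k$ be a number field, let $X$ be a smooth geometrically connected curve
over $k$, and let $\bar X$ be its smooth completion. Let $T$ be a free
$\Z_\ell$-module of rank $r$, let $V=T\otimes\Q_\ell$, and let
$$\rho:\pi_1(X)\to\GL(T)$$
be a continuous representation. Write $G$ for its image, $G^\geo$ for the
image of $\pi_1(X_{\bar k})$, and $G(n)$ for the kernel of
$G\to\GL(T/\ell^nT)$. We make two assumptions throughout:
\begin{itemize}
\item $\rho$ comes from a lisse sheaf on a model of $X$ over a ring of
$S$-integers of $k$;
\item the Lie algebra $\fs=\Lie(G^\geo)\subseteq\End(V)$ is non-zero and
semisimple.
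\end{itemize}
Both hold for the cohomology of a smooth projective family with infinite
monodromy (see \cite{Deligne}).

Let $q=\dim\fs$ and $\bG=\Aut(\fs)^0$. Then $\bG$ is the adjoint group with
Lie algebra $\fs$. We write $\Ad$ for the action of $G$ on $\fs$, and $gW$
for $\Ad(g)W$ when $W$ is a subspace of $\fs$. The lattice $\fs\cap\End(T)$
defines $G$-invariant norms on $\fs$ and on its tensor constructions. The
group $\Gamma=\Ad(G)\cap\bG(\Q_\ell)$ is open in $\bG(\Q_\ell)$. If $H$ is a
closed subgroup of $G(2)$, then every element of $H$ is the exponential of an
element of $\Lie(H)$. In particular, $\Ad(G(2))\subseteq\Gamma$.

If $K$ is a finite extension of $k$, a point $s\in X(K)$ gives a homomorphism
$\rho_s:\Gal(\bar k/K)\to G$, defined up to conjugacy. Write $G_s$ for its
image when $K=k(s)$, and put $d(s)=[k(s):k]$. We call $s$ {\em exceptional}
if $G_s$ is not open in $G$.

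A {\em cusp} of $X$ will mean a $k$-rational point $P$ of $\bar X-X$. Fix a
cusp $P$, a function $t\in k(X)$ with a simple zero at $P$, and a
non-negative absolute logarithmic Weil height $h$ for the divisor $P$. The
absolute Galois group of $k((t))$ is $\hat\Z(1)\rtimes\Gal(\bar k/k)$, where
the second factor acts on the coefficients of Puiseux series. We obtain
$$\rho_P:\hat\Z(1)\rtimes\Gal(\bar k/k)\to G.$$
Let $Z$ be the image of $\rho_P$, and let $I$ be the image of $\hat\Z(1)$.
Then $Z$ maps onto $G/G^\geo$. By Abhyankar's lemma (Expos\'e XIII of
\cite{SGA1}), there is a finite set $S$ of places of $k$ outside which the
restriction of $\rho_P$ to $\Gal(\bar k/k)$ is unramified. Fix such a set,
containing the infinite places and the places above $\ell$.

Suppose that $I$ is infinite, and let $N\in\fs$ span $\Lie(I)$. Since $Z$
acts on $\Q_\ell N$ by the cyclotomic character, $N$ is nilpotent. Complete
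it to an $\mathfrak{sl}_2$-triple in $\fs$. This gives a cocharacter
$\lambda$, and gradings $V=\bigoplus V_j$ and $\fs=\bigoplus\fs_j$ with
$N\in\fs_2$. The monodromy filtration $V_{\ge j}$ depends only on
$\Q_\ell N$, so it is stable under $Z$. Let $\bP$ be the parabolic subgroup
of $\bG$ with Lie algebra $\fs_{\ge0}$, let $\bU$ be its unipotent radical,
and put
$$\bR=\bU\cdot\lambda(\bG_m),\qquad \fr=\Lie(\bR).$$
Note that $\bR$ is normal in $\bP$.

\begin{defn}
The cusp $P$ is {\em degenerate} if $N$ generates $\fs$ as an ideal. It is
{\em maximally degenerate} if, in addition, the integers $j$ with $V_j\ne0$
all have the same parity and $\Lie(Z)$ acts by scalars on each
$V_{\ge j}/V_{>j}$.
\end{defn}

\begin{defn}
We say $\rho$ is {\em large} if every $\Q_\ell$-simple factor of $\bG$ has
$\Q_\ell$-rank at least $2$ and $\Gamma$ acts transitively on
$(\bG/\bP)(\Q_\ell)$.
\end{defn}

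\begin{ex}
\label{examples}
Suppose $P$ is degenerate. If $N$ has a single Jordan block, then $P$ is
maximally degenerate, since the non-zero graded pieces are lines whose
indices have one parity. The same conclusion holds if $T$ is the Tate module
of an abelian scheme with purely multiplicative reduction at $P$. In that
case the graded pieces are $\Lambda\otimes\Q_\ell(1)$ and
$\Lambda'\otimes\Q_\ell$, where $\Lambda$ and $\Lambda'$ are $\Z$-lattices on
which the Galois group acts through a finite quotient (Expos\'e IX of
\cite{SGA7}).
\end{ex}

\begin{lem}
\label{inR}
Suppose $P$ is maximally degenerate, and let $Z_1=Z\cap G(3)$. Then
$\Ad(Z_1)\subseteq\bR(\Q_\ell)$.
\end{lem}

\begin{proof}
An element $z\in Z_1$ is the exponential of an element of $\Lie(Z)$, so it
acts on each non-zero $V_{\ge j}/V_{>j}$ by a scalar $\chi_j$. It multiplies
$N$ by a unit which is $1$ modulo $\ell^3$, and is therefore a square $u^2$.
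The weights of $V$ form an unbroken progression of difference $2$, and $N$
induces a non-zero map between consecutive graded pieces. Hence
$\chi_{j+2}=u^2\chi_j$, and $z\lambda(u)^{-1}$ acts by one scalar on all the
graded pieces. The automorphism of $\fs$ that it induces is therefore trivial
on every $\fs_{\ge j}/\fs_{>j}$. The logarithm of this automorphism is a
derivation which raises the filtration, so it is $\ad(\xi)$ with
$\xi\in\fs_{>0}$. Thus $\Ad(z)\in\bU(\Q_\ell)\lambda(u)$.
\end{proof}

\begin{lem}
\label{subspace}
Suppose $s\in X(K)$, and suppose that $H=\rho_s(\Gal(\bar k/K))$ is contained
in $G(2)$.
\begin{enumerate}
\item[(i)] If $\dim\Ad(H)<q$, then $H$ stabilizes a subspace $W$ of $\fs$
which is not an ideal.
\item[(ii)] If $P$ is maximally degenerate and $s$ is exceptional, then
$\dim\Ad(H)<q$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\fs$ is a semisimple ideal, $\Lie(G)=\fs\oplus\mathfrak c$, where
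$\mathfrak c$ is the centralizer of $\fs$. Let $\fh=\Lie(H)$, and let
$\bar\fh$ be its projection to $\fs$. Then $\bar\fh$ is the Lie algebra of
$\Ad(H)$.

For (i), take $W=\bar\fh$ if $\bar\fh$ is not an ideal. Otherwise $\bar\fh$
is a proper ideal, so $\fh$ centralizes a simple factor of $\fs$. Then $H$
acts trivially on that factor, and we take for $W$ any line in it.

For (ii), note that $\Lie(Z)$ is solvable, and hence so is its quotient
$\mathfrak c$. If $\bar\fh=\fs$, then the stable term of the derived series
of $\fh$ lies in $\fs$ and maps onto $\fs$, so $\fs\subseteq\fh$. Since $H$
has open image in $G/G^\geo$, it follows that $H$ is open in $G$. Thus $s$ is
not exceptional.
\end{proof}

\section{Points of large height on the level covers}
\label{cuspsect}

In this section $v$ runs over the places of $\bar k$, and $|\cdot|_v$ extends
one of the usual absolute values of $\Q$. At finite places we use Berkovich
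analytic spaces. If the real numbers $a_v$ depend only on the restriction of
$v$ to a number field $F$, we write $\sum_va_v$ for the sum over the places
of $F$ with weights $[F_v:\Q_v]/[F:\Q]$. Put $\omega_v=|\ell|_v^2$ if $v$ is
finite, and $\omega_v=1$ if $v$ is infinite.

For $n\ge1$, let $X_n\to X$ be the $G/G(n)$-torsor defined by $\rho$. Let $Y$
denote the smooth completion of a geometric component of $X_n$, let $M$ be
its degree over $\bar X$, and let $e$ be its ramification index above $P$.
The constants $c_1,c_2$ and the implied constants below do not depend on $n$.

\begin{lem}
\label{discs}
There are numbers $0<\epsilon_v\le1$, depending only on the place of $\Q$
below $v$ and equal to $1$ above almost all primes, a finite set
$\Sigma\subset X(\bar k)$, and a constant $c_1$, with the following
properties for every $Y$.
\begin{enumerate}
\item[(i)] The connected component $\Delta_v$ of
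$\{|t|_v<\epsilon_v\}\subset\bar X$ which contains $P$ is a disc with
coordinate $t$. Above the part of $\Delta_v$ where
$|t|_v<\epsilon_v\omega_v^M$, the curve $Y$ is a disjoint union of open discs
$\Delta_v(Q)$ with coordinate $t^{1/e}$, one for each point $Q$ above $P$.
\item[(ii)] Suppose $y\in Y(\bar k)$ lies above $s\in X(\bar k)-\Sigma$. Then
there are numbers $0<\eta_v\le1$, depending only on the place of a number
field and almost all equal to $1$, such that the component $\Delta_v(y)$ of
$\{|t-t(s)|_v<\eta_v\}\subset Y$ which contains $y$ is a disc with coordinate
$t-t(s)$, and
$$-\sum_v\log\eta_v\le c_1(h(s)+M).$$
Further, $\eta_v\le|t(s)|_v$ if $v$ is finite, and $\eta_v\le|t(s)|_v/2$ if
$v$ is infinite.
\end{enumerate}
At finite places the radii lie in $|\bar k^\times|_v$. At infinite places the
coordinates extend to slightly larger discs.
\end{lem}

\begin{proof}
First suppose $n=1$. The geometric components of $X_1$ are isomorphic over
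$\bar X$. Write their function field as $\bar k(t,w)$, where $w$ satisfies an
irreducible equation $f(t,w)=0$ which is monic in $w$. Let $\delta(t)$ be a
non-zero multiple of the discriminant of $f$ which vanishes at all the finite
values taken by $t$ on $\bar X-X$. In particular, $\delta(0)=0$. Let $\Sigma$
be the set of points of $X$ at which $\delta(t)$ has a zero or a pole.

By Eisenstein's theorem we can choose the $\epsilon_v$ so that all the
Puiseux expansions of $w$ at $t=0$ converge for $|t|_v<\epsilon_v$, and so
that $0$ is the only zero of $\delta$ in that disc. These expansions
parametrize the inverse image of the disc. This gives (i), without the factor
$\omega_v^M$. For (ii), put $\alpha=t(s)$. By Hensel's lemma at finite
places, and since discs are simply connected at infinite places, every root
of $f(\alpha,w)$ extends to an analytic function on the disc about $\alpha$
of radius
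$$\gamma_v\min(1,|\delta(\alpha)|_v)^2\max(1,|\alpha|_v)^{-\kappa}.$$
Here $\kappa$ and the $\gamma_v$ depend only on $f$ and $\delta$, and almost
all $\gamma_v$ are $1$. We may choose them so that this radius is at most the
distance from $\alpha$ to the zeros of $\delta$, and at most half that
distance at infinite places. The sum of the negative logarithms of these
radii is $O(h(s)+1)$, since $P$ is ample.

For general $n$, the curve $Y$ is a Galois cover of a curve of level one, and
its group is an $\ell$-group. It is therefore obtained by a succession of
cyclic covers of degree $\ell$, each unramified above $X$. Consider one step,
over a disc $|z|_v<\epsilon$ above which it ramifies at most at the center.
There it is given by extracting an $\ell$-th root of $z^iu(z)$, where $u$ is
an invertible analytic function with $u(0)=1$. If $v$ is infinite, $u$ is an
$\ell$-th power on the disc. If $v$ is finite, then
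$|u(z)-1|_v\le|z|_v/\epsilon$, and the binomial series shows that $u$ is an
$\ell$-th power for $|z|_v<\epsilon\omega_v$. Over this smaller disc the
cover is therefore either split, or a single disc with coordinate
$z^{1/\ell}$.

In case (i) we have $t=z^{e'}$, where $e'$ is at most the degree over
$\bar X$ of the lower curve in the step. The radius, measured by $t$, is
multiplied by $\omega_v^{e'}$. In case (ii) it is multiplied by $\omega_v$.
The degrees of the lower curves are $M/\ell,M/\ell^2,\dots$, and their sum is
at most $M$. In both cases it thus suffices to multiply the radii at level
one by $\omega_v^M$.
\end{proof}

The functions equal to $\log(\epsilon_v/|t|_v)$ on $\Delta_v$ and to $0$
elsewhere are local heights for $P$. Changing $h$ by a bounded amount, we
assume from now on that $h$ is their sum.

We will use the arithmetic Hodge index theorem of Faltings and Hriljac in its
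adelic form (see \cite{YZ}): on a smooth projective curve over a number
field, an integrable adelic divisor of degree zero has non-positive
self-intersection. We will also use the formula
\begin{equation}
\label{inter}
\bar D\cdot\bar E=h_{\bar D}(E)+\sum_v\int g_{E,v}\,d\mu_{D,v},
\end{equation}
where $g_{E,v}$ are the Green functions of $\bar E$ and $\mu_{D,v}$ are the
curvature measures of $\bar D$ (see \cite{CLT}). Intersection numbers are
divided by the degree of the ground field.

\begin{prop}
\label{close}
There is a constant $c_2$ with the following property. Suppose
$y\in Y(\bar k)$ lies above $s\in X(\bar k)$, and $h(s)>c_2M^3$. Then for
every point $Q$ of $Y$ above $P$ there is a place $v$ such that
$y\in\Delta_v(Q)$.
\end{prop}

\begin{proof}
We may assume that $s\notin\Sigma$. Let $Q_1=Q,Q_2,\dots,Q_{M/e}$ be the
points above $P$, and work over a number field over which $Y$, $y$, and the
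$Q_i$ are defined. Define adelic divisors $\bar Q_i$ and $\bar y$ by the
Green functions
$$g_{i,v}=\frac1e\log\frac{\epsilon_v\omega_v^M}{|t|_v}
\ \text{ on }\Delta_v(Q_i),\qquad
g_{y,v}=\log\frac{\eta_v}{|t-t(s)|_v}\ \text{ on }\Delta_v(y),$$
extended by zero. For almost all $v$ the discs are residue discs of a smooth
model, and these are the Green functions of that model. The curvature
measures are the uniform measures on the boundary circles at infinite places,
and the Dirac measures at the boundary points at finite places. Thus these
adelic divisors are semipositive, and in particular integrable.

Let $A=-\sum_v\log(\epsilon_v\omega_v^M)$ and $A'=-\sum_v\log\eta_v$. Then
$0\le A=O(M)$ and $0\le A'\le c_1(h(s)+M)$. Each Green function vanishes on
the boundary of its disc, and the discs $\Delta_v(Q_i)$ are disjoint. Using
$t^{1/e}$ and $t-t(s)$ to trivialize the normal bundles, we obtain from
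(\ref{inter}) that
$$\bar Q_i^2=-A/e,\qquad \bar Q_i\cdot\bar Q_j=0\quad(i\ne j),\qquad
\bar y^2=-A'.$$
Since the Green functions are non-negative,
$$\sum_i\bar Q_i\cdot\bar y\ge\sum_v\sum_ig_{i,v}(y)\ge(h(s)-A)/e.$$
Hence $\bar Q_j\cdot\bar y\ge(h(s)-A)/M$ for some $j$.

Suppose that $y\notin\Delta_v(Q_1)$ for every $v$. Then $h_{\bar Q_1}(y)=0$,
and we claim that
\begin{equation}
\label{small}
\bar Q_1\cdot\bar y\le\log2.
\end{equation}
If $v$ is finite, then $|t-t(s)|_v\ge|t(s)|_v\ge\eta_v$ at the boundary point
of $\Delta_v(Q_1)$, so the integral in (\ref{inter}) is zero. Suppose $v$ is
infinite and the boundary circle meets $\Delta_v(y)$. Then
$\epsilon_v\ge|t(s)|_v/2\ge\eta_v$. On that circle
$|t-t(s)|_v\ge\epsilon_v|\sin\vartheta|$, where $\vartheta$ is the argument
of $t/t(s)$. The integral is therefore at most the mean of
$-\log|\sin\vartheta|$, which is $\log2$. This proves (\ref{small}).

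If $j=1$, it follows that $h(s)=O(M)$. Otherwise, let
$\bar D=\bar Q_j-\bar Q_1$ and $\bar E=\bar y-\bar Q_1$. These have degree
zero, and
$$-\bar D^2\le2A,\qquad -\bar E^2\le A+A'+2,\qquad
\bar D\cdot\bar E\ge\frac{h(s)-A}M-A-1.$$
The Hodge index theorem gives $(\bar D\cdot\bar E)^2\le\bar D^2\,\bar E^2$.
Therefore
$$h(s)/M=O\bigl(M+\sqrt{M(h(s)+M)}\,\bigr),$$
so $h(s)=O(M^3)$.
\end{proof}

\section{The double cosets attached to a point}
\label{cosetsect}

Since $P$ is $k$-rational, whether a point of $X(K)$ lies in $\Delta_v$
depends only on the place of $K$ below $v$.

\begin{thm}
\label{cosets}
Suppose $s\in X(K)$, let $H=\rho_s(\Gal(\bar k/K))$, and let
$$B=\{g\in G: g^{-1}Ng\in\Lie(H)\}.$$
Let $m$ be the number of places of $K$ above $S$ at which $s\in\Delta_v$. If
$n\ge1$ and $h(s)>c_2[G:G(n)]^3$, then there are $g_1,\dots,g_m\in G$ such
that
$$G=G(n)\cdot(B\cup Zg_1H\cup\dots\cup Zg_mH).$$
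\end{thm}

\begin{proof}
Let $\Phi_n$ be the fiber of $X_n$ over the field of Puiseux series in $t$,
and let $\Psi_n$ be its geometric fiber over $s$. The inverse limits of these
sets are right $G$-torsors. Choose base points $\phi$ and $\psi$ in them so
that $\sigma\phi=\phi\rho_P(\sigma)$ and $\sigma\psi=\psi\rho_s(\sigma)$, for
$\sigma$ in the respective Galois groups. The geometric points above $P$ of
the completion of $X_n$ are the $\hat\Z(1)$-orbits in $\Phi_n$. Write $Q(g)$
for the point underlying $\phi g$. Then $Q(g)=Q(g')$ if and only if
$g'\in IgG(n)$.

Call a place $v$ of $\bar k$ {\em near} if $s\in\Delta_v$ and
$|t(s)|_v<\epsilon_v\omega_v^M$. Suppose $v$ is near, and choose a compatible
system of roots of $t(s)$. By Lemma \ref{discs}, the elements of $\Phi_n$ can
be evaluated $v$-adically at these roots. This gives a $G$-equivariant
bijection $\iota_v:\Phi_n\to\Psi_n$. Define $g_v\in G/G(n)$ by
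$$\iota_v(\phi g_v)=\psi.$$
The point $y$ of $X_n$ defined by $\psi$ then lies in $\Delta_v(Q(g_v))$.
Another choice of roots multiplies $g_v$ on the left by an element of $I$.

Let $\sigma\in\Gal(\bar k/K)$. At the place $\sigma v$, use the images under
$\sigma$ of the chosen roots. Then
$\sigma\circ\iota_v=\iota_{\sigma v}\circ\sigma$, so
\begin{equation}
\label{transport}
g_{\sigma v}=\rho_P(\sigma)\,g_v\,\rho_s(\sigma)^{-1}.
\end{equation}
Hence $Zg_vH$ depends only on the place of $K$ below $v$. Choose
$g_1,\dots,g_m$ so that they represent all the double cosets which arise from
near places above $S$.

Now suppose $v$ is near and does not lie above $S$. Then $\omega_v=1$, so the
construction applies at all levels at once, and gives an element $g_v\in G$.
Let $\sigma$ belong to the inertia group of $v$ over $K$. It multiplies the
chosen roots by an element $\zeta(\sigma)\in\hat\Z(1)$. Since
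$\rho_P(\sigma)=1$, equation (\ref{transport}) becomes
$$\rho_s(\sigma)=g_v^{-1}\rho_P(\zeta(\sigma))\,g_v.$$
Since $|t(s)|_v<1$ and $v\nmid\ell$, we can choose $\sigma$ so that the
$\ell$-component of $\zeta(\sigma)$ is non-trivial. Then
$\rho_P(\zeta(\sigma))$ topologically generates an open subgroup of $I$.
Therefore $g_v\in B$.

Finally, let $g\in G$. Since $Z$ maps onto $G/G^\geo$, there is $z\in Z$ such
that $Q(zg)$ lies on the same geometric component as $y$. By Proposition
\ref{close}, $y\in\Delta_v(Q(zg))$ for some $v$. This place is near, and
$Q(zg)=Q(g_v)$. Thus $g\in Zg_vG(n)$. The result follows, since $ZB=B$ and
$G(n)$ is normal.
\end{proof}

\section{Orbits of subspaces}
\label{orbitsect}

In this section $P$ is degenerate. The conjugates of $N$ under $G^\geo$ then
span $\fs$, so we can choose a basis $N_1,\dots,N_q$ among them. Put
$$\theta(x)=\exp(x_1N_1)\cdots\exp(x_qN_q)\qquad(x\in\Z_\ell^q).$$
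This is a polynomial map, and $\Ad\circ\,\theta$ has invertible differential
at $0$. Multiply $N$ and the $N_i$ by a large power of $\ell$. Then $\theta$
takes its values in $G^\geo$, and by the inverse function theorem
$\Ad\circ\,\theta$ is a bi-Lipschitz map onto a compact open subset of
$\bG(\Q_\ell)$. So there is an integer $a\ge2$ such that the following hold
for all $x,x'\in\Z_\ell^q$ and $n\ge0$.
\begin{enumerate}
\item[(a)] If $\gamma\in G(n+a)$, then $\Ad(\gamma\theta(x))$ belongs to
$\Ad\theta(x+\ell^n\Z_\ell^q)$.
\item[(b)] If $\Ad\theta(x)\equiv\Ad\theta(x')\pmod{\ell^{n+a}}$, then
$x\equiv x'\pmod{\ell^n}$.
\end{enumerate}

A {\em ball of level $j$} is a subset $\Omega=x_0+\ell^j\Z_\ell^q$ of
$\Z_\ell^q$. If $f$ is a vector of polynomials over $\Q_\ell$, let
$\|f\|_\Omega$ be the largest absolute value of a coefficient of
$f(x_0+\ell^jx)$.

\begin{lem}
\label{balls}
Suppose $f$ is a non-zero vector of polynomials of degree at most $D$, and
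$b\ge1+q\ord_\ell(D!)$. Then every ball $\Omega$ of level $j$ contains a ball
of level $j+b$ on which $\|f(x)\|$ is constant and satisfies
$$\ell^{-b}\|f\|_\Omega<\|f(x)\|\le\|f\|_\Omega.$$
\end{lem}

\begin{proof}
We may assume that $\Omega=\Z_\ell^q$ and $\|f\|_\Omega=1$. By Lagrange
interpolation, $\|f(x)\|\ge|D!|_\ell^q>\ell^{-b}$ for some
$x\in\{0,\dots,D\}^q$. The ball $x+\ell^b\Z_\ell^q$ has the required
properties.
\end{proof}

Suppose $W$ is a subspace of $\fs$ which is not an ideal. Let $w$ be a
Pl\"ucker vector of norm $1$ for $W$, and put $w(x)=\theta(x)w$. Then
$\|w(x)\|=1$, and the coordinates of $w(x)$ are polynomials whose degrees are
bounded in terms of $q$. The subspace $\theta(x)W$ is stable under $\ad(N)$
if and only if $x$ is a zero of
$$f_W(x)=w(x)\wedge Nw(x).$$
The polynomial $f_W$ is not zero. Otherwise $W$ would be stable under all the
$\bG$-conjugates of $N$, since $\Ad\theta(\Z_\ell^q)$ is Zariski-dense in
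$\bG$, and so $W$ would be an ideal.

\begin{lem}
\label{special}
Suppose $\rho$ is large and $W$ is a subspace of $\fs$ which is not an ideal.
Then there is $\gamma\in\Gamma$ such that $\bR\gamma W$ is not dense in
$\bG W$.
\end{lem}

\begin{proof}
Let $\bH\ne\bG$ be the stabilizer of $W$, and in this proof let
$\fh=\Lie(\bH)$. Suppose the lemma is false. Then $\fr+\gamma\fh=\fs$ for
every $\gamma\in\Gamma$. Since $\bP$ normalizes $\fr$ and
$\bG(\Q_\ell)=\bP(\Q_\ell)\Gamma$, it follows that
\begin{equation}
\label{span}
g\fr+\fh=\fs\quad\text{for every }g\in\bG(\Q_\ell).
\end{equation}
Dividing by the simple factors of $\bG$ which are contained in $\bH$, we may
assume that $\fh$ contains no non-zero ideal of $\fs$.

By (\ref{span}) with $g=1$, the group $\bH\cap\bP$ maps onto $\bP/\bR$. The
latter contains a non-trivial split torus, since $\bG$ has rank at least $2$.
Therefore $\bH$ has a non-trivial cocharacter $\mu$ defined over $\Q_\ell$.
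The weight spaces of $\mu$ in $\fs$ of non-zero weight generate a subalgebra
which is a non-zero ideal, so they do not all lie in $\fh$. Inverting $\mu$
if necessary, we may assume that $\mu$ has a negative weight on $\fs/\fh$.

The maximal split tori of $\bG$ are conjugate under $\bG(\Q_\ell)$, and the
relative Weyl group is transitive on chambers (\S\S20--21 of \cite{Borel}).
Hence some conjugate $g\lambda g^{-1}$ lies in a maximal split torus
containing $\mu$, and in the same closed chamber as $\mu$. Then $g\fr$ is
stable under $\mu$, and all its weights are non-negative. So it does not map
onto $\fs/\fh$, contradicting (\ref{span}).
\end{proof}

\begin{prop}
\label{avoid}
Suppose $P$ is maximally degenerate and $\rho$ is large. There is an integer
$b$, depending only on $q$ and $\ell$, with the following property. Suppose
$W$ is a subspace of $\fs$ which is not an ideal, and $W_1,\dots,W_m$ are
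subspaces of the same dimension. Then there are $g_0\in G$ and a ball
$\Omega$ of level $(m+2)b$ such that, for every $x\in\Omega$, the subspace
$\theta(x)g_0W$ is not stable under $\ad(N)$ and lies in none of the orbits
$Z_1W_j$.
\end{prop}

\begin{proof}
All the polynomials below have degree bounded in terms of $q$. We take $b$ as
in Lemma \ref{balls} for that bound. By Lemma \ref{inR} we have
$Z_1W_j\subseteq\bR W_j$, so we may ignore those $W_j$ which are not in
$\bG W$.

First suppose that $\bR$ has no dense orbit in $\bG W$. Take $g_0=1$. In the
Pl\"ucker embedding, $\bR W_j$ is the image of the map
$(\xi,u)\mapsto\exp(\xi)\lambda(u)W_j$, where $\xi\in\fs_{>0}$. This map is
given by polynomials of bounded degree. By B\'ezout's theorem the closure of
$\bR W_j$ has bounded degree, so it is the zero set of forms of bounded
degree. One of these forms does not vanish on $\bG W$. Substituting $w(x)$ in
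it, we obtain a non-zero polynomial $f_j$ which vanishes whenever
$\theta(x)W\in Z_1W_j$. Now apply Lemma \ref{balls} successively to
$f_1,\dots,f_m$ and $f_W$.

Next suppose that $\bR$ has a dense orbit in $\bG W$. Choose $g_0$ so that
$\Ad(g_0)$ is as in Lemma \ref{special}, and replace $W$ by $g_0W$. Let
$p=\dim\bG W$. If $w'$ is a Pl\"ucker vector of norm $1$ for a subspace $W'$,
consider the linear map on $\fr$ given by
$$\xi\mapsto w'\wedge\xi w'.$$
Its rank is $\dim\bR W'$. Let $J(w')$ be its $p$-th exterior power. The group
$Z_1$ normalizes $\fr$ and preserves all the norms, so $\|J(w')\|$ depends
only on the orbit $Z_1W'$.

Put $f(x)=J(w(x))$. Then $f\ne0$, since there is a dense orbit, and $f(0)=0$
by the choice of $g_0$. Let $\Omega_i=\ell^{ib}\Z_\ell^q$. Since $f$ has no
constant term,
$$\|f\|_{\Omega_{i+1}}\le\ell^{-b}\|f\|_{\Omega_i}.$$
Applying Lemma \ref{balls} to $\Omega_0,\dots,\Omega_m$, we obtain $m+1$
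balls of level at most $(m+1)b$ on which $\|f(x)\|$ takes $m+1$ different
constant values. One of these values is not taken by $\|J\|$ on any of the
$m$ orbits $Z_1W_j$. Apply Lemma \ref{balls} to the corresponding ball and to
$f_W$.

In both cases we have found a suitable ball of level at most $(m+2)b$, and
any ball inside it is also suitable.
\end{proof}

\section{Bounds on the heights of exceptional points}
\label{boundsect}

\begin{thm}
\label{main}
Suppose $X$ has a maximally degenerate cusp and $\rho$ is large. Then there
is an effective constant $C$ such that every exceptional point
$s\in X(\bar k)$ satisfies
$$h(s)\le C^{d(s)}.$$
\end{thm}

\begin{proof}
Choose an extension $K$ of $k(s)$, of degree at most $[G:G(2)]$, such that
$H=\rho_s(\Gal(\bar k/K))$ lies in $G(2)$. By Lemma \ref{subspace}, $H$
stabilizes a subspace $W$ of $\fs$ which is not an ideal. Put
$$m=\#S\cdot[K:k]\cdot[Z:Z_1],\qquad n=(m+2)b+a.$$
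Suppose that $h(s)>c_2[G:G(n)]^3$, and apply Theorem \ref{cosets}. If
$g\in B$, then $gW$ is stable under $\ad(N)$. If $g\in Zg_jH$, then
$gW\in Zg_jW$. The union of the sets $Zg_jW$ is contained in a union of $m$
orbits $Z_1W_1,\dots,Z_1W_m$. Take $g_0$ and $\Omega$ as in Proposition
\ref{avoid}, and let $x\in\Omega$.

By Theorem \ref{cosets}, there is $\gamma\in G(n)$ such that
$\gamma\theta(x)g_0W$ is either stable under $\ad(N)$ or in one of these
orbits. But by property (a) of $\theta$, this subspace is $\theta(x')g_0W$
for some $x'\in\Omega$. This is a contradiction. Therefore
$$h(s)\le c_2[G:G(n)]^3\le c_2\ell^{3r^2n}.$$
The result follows, since $m\le\#S\cdot\ell^{5r^2}d(s)$.
\end{proof}

The proof expresses $C$ in terms of $r$, $\ell$, $\#S$, $a$, and $c_2$. The
integer $a$ is obtained by Hensel's lemma from the matrices $N_1,\dots,N_q$,
and so from the geometric monodromy. The constant $c_2$ is obtained from
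equations for $X$, $t$, and the cover $X_1$, as in Lemma \ref{discs}. It is
in terms of these data that $C$, and the constants in the next two theorems,
are effective.

\begin{thm}
\label{poly}
Suppose $P$ is a degenerate cusp. Then there is an effective constant $C$
such that
$$h(s)\le C\,d(s)^{3r^2}$$
for every $s\in X(\bar k)$ with $\dim\Ad(G_s)+\dim\Ad(Z)<q$.
\end{thm}

\begin{proof}
Choose $K$, $H$, and $W$ as in the proof of Theorem \ref{main}, using Lemma
\ref{subspace}(i), and let $m=\#S\cdot[K:k]$. By Lemma \ref{balls} there is a
ball $\Omega$, of level $b$ bounded in terms of $q$ and $\ell$, on which
$f_W$ has no zero.

A closed subgroup of $\GL_q(\Z_\ell)$ of dimension $j$ has at most
$\ell^{2q^2+jn}$ elements modulo $\ell^n$. Indeed, from level $2$ on, the
$\ell$-th power map embeds each quotient of its congruence filtration in the
next, and these quotients eventually have order $\ell^j$. Hence each set
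$\Ad(ZgH)$ has $O(\ell^{(q-1)n})$ elements modulo $\ell^{n+a}$, with a
constant independent of $g$ and $H$. By property (b) of $\theta$, its inverse
image under $\Ad\circ\,\theta$ meets $O(\ell^{(q-1)n})$ balls of level $n$.

There are $\ell^{q(n-b)}$ balls of level $n$ in $\Omega$. We can therefore
choose $n\ge b$, with $\ell^n=O(m)$, so that for any $m$ double cosets one of
these balls misses all their inverse images. By property (a), the conclusion
of Theorem \ref{cosets} fails at level $n+a$. Thus
$h(s)\le c_2\ell^{3r^2(n+a)}$.
\end{proof}

\begin{thm}
\label{many}
Suppose $X$ has $\nu$ degenerate cusps, and let $S$ be a set of places as in
\S2 for all of them. Then there is an effective constant $C$ such that
$h(s)\le C$ whenever $\dim\Ad(G_s)<q$ and $k(s)$ has fewer than $\nu$ places
above $S$.
\end{thm}

\begin{proof}
Decrease the radii $\epsilon_v$ so that, for $v$ above $S$, the discs about
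the $\nu$ cusps are disjoint. Then for one of these cusps, $s$ lies in
$\Delta_v$ for no $v$ above $S$. The heights attached to the different cusps
bound one another up to constants, so we may assume that this cusp is $P$.
Choose $K$, $H$, $W$, and $\Omega$ as in the proof of Theorem \ref{poly}. In
Theorem \ref{cosets} we have $m=0$. By property (a), $\theta(\Omega)$ does
not meet $G(a+b)B$. Hence $h(s)\le c_2\ell^{3r^2(a+b)}$.
\end{proof}

Now suppose that $V$ is cut out by an algebraic correspondence in the
$\ell$-adic cohomology of a smooth projective family over $X$. Fix an
embedding of $k$ in $\C$, and let $\bM$ be the identity component of the
Zariski closure of the monodromy of the corresponding local system of
$\Q$-vector spaces. It is a semisimple group over $\Q$ (see \cite{Deligne}),
and $\fs=\Lie(\bM)\otimes\Q_\ell$.

\begin{lem}
\label{largeness}
Suppose $\bM$ is almost simple over $\Q$ and the local monodromy at $P$ is
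infinite. Then $P$ is degenerate. Further, $\rho$ is large for all
sufficiently large primes $\ell$ for which the simple factors of
$\bM_{\Q_\ell}$ have rank at least $2$.
\end{lem}

\begin{proof}
We can take for $N$ a non-zero element of $\Lie(\bM)$. It generates
$\Lie(\bM)$ as an ideal, so $P$ is degenerate. By strong approximation
(\cite{MVW}, \cite{Nori}), for all large $\ell$ the group $G^\geo$ contains
the image of a hyperspecial maximal compact subgroup of the simply connected
cover of $\bM_{\Q_\ell}$. By the Iwasawa decomposition, such a subgroup is
transitive on $(\bG/\bP)(\Q_\ell)$.
\end{proof}

For even $r$, consider the Dwork family
$$X_0^{r+1}+\dots+X_r^{r+1}=(r+1)\tau X_0\cdots X_r,\qquad\tau^{r+1}\ne1.$$
Let $V_{\ell,\tau}$ be the part of its middle $\ell$-adic cohomology which is
invariant under the diagonal symmetries. This is a symplectic representation
of $\Gal(\bar\Q/\Q(\tau))$ of dimension $r$.

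\begin{cor}
\label{dwork}
Suppose $r\ge4$ is even and $\ell$ is sufficiently large in terms of $r$.
Then there is an effective constant $C=C(r,\ell)$ such that, if $\tau$ is an
algebraic number of degree $d$ and height greater than $C^d$, then the image
of $\Gal(\bar\Q/\Q(\tau))$ is open in $\GSp(V_{\ell,\tau})$.
\end{cor}

\begin{proof}
By \S1 of \cite{HST}, we have $\bM=\Sp_r$, and the local monodromy at
$\infty$ is unipotent with a single Jordan block. The multiplier is a
non-zero power of the cyclotomic character, so $G$ is open in
$\GSp_r(\Q_\ell)$. The hypotheses of Theorem \ref{main} hold by Lemma
\ref{largeness} and Example \ref{examples}.
\end{proof}

For such $\tau$, the representation $V_{\ell,\tau}$ remains absolutely
irreducible over every finite extension, and the Tate classes in its tensor
powers are generated by the symplectic form.

\begin{cor}
\label{abelian}
Suppose $A$ is an abelian scheme over $X$ with purely multiplicative
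reduction at a cusp, and suppose $\bM$ is almost simple over $\Q$ and not of
type $A_1$. Then there is an effective constant $C$ such that, if
$h(s)>C^{d(s)}$, then for every prime $\ell$ the Galois image on
$T_\ell(A_s)$ is open in the image of $\pi_1(X)$.
\end{cor}

\begin{proof}
Fix a large prime $\ell_0$ at which $\bM$ splits. By Lemma \ref{largeness},
Example \ref{examples}, and Theorem \ref{main}, the assertion holds for
$\ell_0$. By a theorem of Cadoret \cite{Cadoret}, if the Galois image at a
point of the base of an abelian scheme is open in the generic image for one
prime, then it is so for all primes.
\end{proof}

\begin{rem}
\label{limits}
Lemma \ref{special} is false in rank one, as a non-split Cartan subalgebra of
$\mathfrak{sl}_2$ shows. On a modular curve the exceptional points are the CM
points, and bounding their heights in terms of their degrees is the class
number problem. The proof of Theorem \ref{cosets} also shows why we obtain no
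bound for $[G:G_s]$ when $G_s$ is open. A near place outside $S$ contributes
only a power of the local monodromy, and this power is trivial modulo $G(n)$
when the valuation of $t(s)$ is sufficiently divisible.
\end{rem}

\end{document}
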